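# Stabilization of stochastic inflation by the back-reaction of noise: an entropy bound for every potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Haba's stochastic Einstein-Klein-Gordon system, in which the inflaton is driven by quantum and environmental noise and a dark energy restores energy conservation. Earlier treatments assume slow roll and replace the scale factor by a function of the field. They find an integrable stationary distribution for some potentials. We show that for bounded potentials with a positive lower bound this stabilization is produced by the replacement. We then treat the system without either approximation. For every smooth potential, any number $D$ of fields and any friction, we prove a Gaussian tail bound on the number $N$ of e-folds spent above a given Hubble rate. Without friction the bound says that $3DN$ is at most the increase of the de Sitter entropy, up to fluctuations of the order of its square root. The constants are optimal. Consequently the stationary Fokker-Planck equation with a source has a normalizable solution for every potential, with no wall in field space. In the presence of friction we determine this solution explicitly in the limit of large entropy.

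## 1 Introduction

In the approach of Starobinsky and Vilenkin [1,2,3] the long-wavelength part of the inflaton is a diffusion process. Its stationary density often fails to be integrable, and the mean number of e-folds can then be infinite. This "infinite inflation" occurs for plateau potentials, and for $V\propto|\phi|^n$ when the number of fields is $D\ge n$ [4,5]. The usual remedy is a wall at large field. The recent calculation of e-fold moments to all orders in the noise [6] also uses such a wall.

Haba [7] proposed to dispense with the wall. He coupled the inflaton to an environment of the kind used in warm inflation [8]. He balanced the energy supplied by the noise with a dark energy, in the spirit of [9]. The result is a closed stochastic system for the field, its velocity, the Hubble rate $H$ and the scale factor $a$. He then assumed slow roll and inserted the noiseless functions $H(\phi)$ and $a(\phi)$. He found that the stationary density is integrable when $a^3H^5$ stays bounded. This criterion fails for some flat and exponential potentials. The later papers [10,11,12] keep these approximations, and [11] points out the difficulty of treating $a$ as a random variable.

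In this paper we analyse the unapproximated system. Let $\gamma^2$ be the friction, $\tau$ the time at which the Hubble rate falls to a given value $H_1>0$, and $N$ the number of e-folds up to $\tau$. Our main result is that, for an initial ensemble with bounded density and for $y>\Sigma+\ell(y)$,

$$
{\rm Prob}\big(3DN+D\gamma^2\tau>y\big)\le 2\exp\Big(-\frac{(y-\Sigma-\ell(y))^2}{4\Sigma}\Big).\tag{1}
$$

Here $\Sigma$ is an explicit constant and $\ell(y)$ grows logarithmically. Neither depends on the potential. For $\gamma=0$, $\Sigma$ is the increase of the de Sitter entropy $S=\pi/(GH^2)$. We extend (1) to every sharp initial condition and use it to construct a normalizable stationary distribution.

Entropy bounds on $N$ have a history. Arkani-Hamed et al. [13] derived $N\le S/12$ for slow-roll inflation that is not eternal (see also [14]). Evaporation of de Sitter space and its dependence on the number of species are discussed in [15,16]. The closest work is that of Saitou [17]. He assumed an equilibrium distribution for the velocity of one field, averaged the Einstein equations, and obtained $S=S_0+3N$ for a constant potential. The coefficient 3 is therefore not new. What we add is a proof that requires no equilibrium, averaging, slow roll or restriction on the potential, and that controls the whole tail of the distribution. Our method compares the dynamics with one of reversed friction, an idea familiar from fluctuation theorems and entropic bounds for Langevin systems [18,19].

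Sec. 2 defines the system. In sec. 3 we examine the replacement of $a$ by $a(\phi)$. Sec. 4 contains an inequality for the phase-space volume, from which the bound (1) follows in sec. 5. The stationary distribution is obtained in sec. 6.

## 2 The stochastic Einstein-Klein-Gordon system

We consider eqs. (18)-(21) of [7] for $\phi,\Pi\in\mathbb R^D$:

$$
\begin{aligned}
d\phi&=\Pi\,dt,\\
d\Pi&=-(3H+\gamma^2)\Pi\,dt-\nabla V dt-\tfrac32\gamma^2H\phi\,dt+\gamma a^{-3/2}dB+\tfrac{3}{2\pi}H^{5/2}dW,\\
dH&=-4\pi G|\Pi|^2dt,\qquad da=Ha\,dt .
\end{aligned}\tag{2}
$$

$B$ and $W$ are independent Brownian motions in $\mathbb R^D$, and $\gamma\geq0$. The potential $V$ is an arbitrary smooth function. The Friedmann equation only defines the dark energy density and is not a constraint. Since $H$ and $a$ are differentiable in time, the Ito and Stratonovich interpretations of (2) coincide.

We set $k=4\pi G$, $\nu=\ln a$ and

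$$
\Gamma=3H+\gamma^2,\quad F=-\nabla V-\tfrac32\gamma^2H\phi,\quad
\sigma^2=\gamma^2e^{-3\nu}+\frac{9H^5}{4\pi^2},\quad \theta=\frac{9H^5}{8\pi^2\Gamma}.\tag{3}
$$

The two noises combine into $\sigma\,dw$, with a single Brownian motion $w$. It will be useful to multiply the friction by a real number $b$. The state $X=(\phi,\Pi,H,\nu)$ then obeys

$$
d\phi=\Pi dt,\quad d\Pi=(F-b\Gamma\Pi)dt+\sigma dw,\quad dH=-k|\Pi|^2dt,\quad d\nu=Hdt .\tag{4}
$$

The physical system has $b=1$, and this value is understood unless we say otherwise.

Fix $0<H_1<H_0$ and write $\Delta=H_0-H_1$, $\Gamma_j=\Gamma(H_j)$. We assume $H_1<H(0)\le H_0$. Let $\tau\le\infty$ be the first time at which $H=H_1$. This is a surface of uniform total density, as used in the $\delta N$ formalism. The equation for $H$ and the Schwarz inequality give, for every $b$,

$$
\int_0^\tau|\Pi|^2dt\le\frac{\Delta}{k},\qquad|\phi_t-\phi_0|\le\sqrt{\frac{t\Delta}{k}}\quad(t<\tau).\tag{5}
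$$

With $N_t=\nu_t-\nu(0)$ we define

$$
A_t=D\int_0^t\Gamma\,ds=3DN_t+D\gamma^2t,\qquad
\Xi_t=2\int_0^t\frac{\Gamma^2|\Pi|^2}{\sigma^2}\,ds .\tag{6}
$$

Because $\sigma^2\ge2\Gamma\theta$ and $|\Pi|^2dt=-dH/k$, every trajectory satisfies, for $t\le\tau$,

$$
\Xi_t\le\Sigma\equiv\int_{H_1}^{H_0}\frac{\Gamma\,dH}{k\theta}
=\frac{\pi}{G}\Big[\frac1{H^2}+\frac{4\gamma^2}{9H^3}+\frac{\gamma^4}{18H^4}\Big]_{H=H_0}^{H=H_1}.\tag{7}
$$

For $\gamma=0$ this is $\Sigma=S(H_1)-S(H_0)$.

The system can be solved separately for each continuous path $w$. In terms of $Y=\Pi-\sigma w_t$ it becomes an ordinary differential equation,

$$
\dot\phi=\Pi,\quad \dot Y=F-b\Gamma\Pi+\big(k|\Pi|^2\partial_H\sigma-H\partial_\nu\sigma\big)w_t,\quad\dot H=-k|\Pi|^2,\quad\dot\nu=H,\tag{8}
$$

where $\Pi=Y+\sigma w_t$. On a bounded time interval before $\tau$, the variables $\phi,H,\nu$ are bounded by (5). Hence $|\dot Y|\le C(1+|\Pi|^2)$, which is integrable, again by (5). So there is no explosion before $\tau$. The solution is unique and is a $C^1$ function of the initial state.

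The generator of the physical process is

$$
\mathcal L=\tfrac12\sigma^2\triangle_\Pi+\mathcal D,\qquad
\mathcal D=\Pi\cdot\nabla_\phi+(F-\Gamma\Pi)\cdot\nabla_\Pi-k|\Pi|^2\partial_H+H\partial_\nu .\tag{9}
$$

We shall use Hörmander's theorem [20]. It states that if smooth vector fields $X_0,\dots,X_r$ and their iterated commutators span the tangent space at each point, and $c$ is smooth, then every distributional solution of $(\sum_{j\ge1}X_j^2+X_0+c)u=0$ is smooth.

The theorem applies to $\partial_t+\mathcal L$ for $H>0$. The noise supplies the fields $\partial_{\Pi_j}$, and

$$
[\partial_{\Pi_j},\mathcal D]=\partial_{\phi_j}-\Gamma\partial_{\Pi_j}-2k\Pi_j\partial_H,\qquad
[\partial_{\Pi_j},[\partial_{\Pi_j},\mathcal D]]=-2k\partial_H .
$$

This gives $\partial_H$ and $\partial_{\phi_j}$. Next, $[\partial_H,\mathcal D]$ equals $\partial_\nu$ plus terms in $\nabla_\Pi$. Finally, $\partial_t+\mathcal D$ supplies $\partial_t$.

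## 3 The slow-roll equation with a dynamical scale factor

We first ask whether the criterion of [7] survives if slow roll is kept but $a$ obeys its own equation. For $D=1$ the equations are

$$
3H\,d\phi=-V'dt+\gamma a^{-3/2}\circ dB+\tfrac3{2\pi}H^{5/2}\circ dW,\qquad da=Ha\,dt,\qquad H^2=\tfrac{8\pi G}3V .\tag{10}
$$

In this section we assume that $V$ and $V'$ are bounded and that $\inf V>0$. An example is the flat potential $V=(L+\phi^2)/(K+\phi^2)$ with $K>L>0$, for which [7] finds an integrable stationary density.

Let $\mu_T$ be the distribution of $\phi_t$ averaged over $0\le t\le T$. Apply the Ito formula to a test function $f$ of compact support. The environmental term is bounded by a constant times $a^{-3}\le a(0)^{-3}\exp(-3t\inf H)$, so its time integral is bounded. Dividing by $T$, we see that every vague limit $\mu$ of $\mu_T$ satisfies

$$
\int\Big(\frac1{8\pi^2}H^{3/2}(H^{3/2}f')'-\frac{V'}{3H}f'\Big)d\mu=0 .
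$$

This is the stationary equation without the environment. Therefore $\mu$ has a smooth density, of the form

$$
H^{-3/2}e^{S}\Big(c_1+c_2\int_0^\phi H^{-3/2}e^{-S}d\phi'\Big),\qquad S=\frac{3}{8G^2V}.\tag{11}
$$

The functions $H$ and $e^S$ are bounded above and away from zero. If $c_2\neq0$ the expression (11) changes sign, so $c_2=0$. If $c_1\ne0$ it has infinite mass, so $c_1=0$. We have proved the following.

**Proposition.** *For these potentials and any $\gamma$, the time-averaged probability that the solution of (10) lies in a given bounded interval tends to zero.*

The reason is simple. The substitution $a=a(\phi)$ makes $a$ decrease whenever the noise pushes the field uphill, whereas the true scale factor only grows. We therefore return to the full system (2).

## 4 An inequality for the phase-space volume

In equilibrium one would have $\langle|\Pi|^2\rangle=D\sigma^2/(2\Gamma)$, so that $\Xi$ and $A$ would grow at the same mean rate. Together with (7) this suggests $A_\tau\lesssim\Sigma$. However, equilibrium need not exist, and the potential can absorb kinetic energy. We replace this heuristic argument by an exact inequality.

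In the variables $(\phi,Y,H,\nu)$ the divergence of the vector field (8) is

$$
\big(-bD\Gamma+2k\,\partial_H\sigma\;\Pi\cdot w_t\big)-2k\,\partial_H\sigma\;\Pi\cdot w_t=-bD\Gamma .
$$

The change from $Y$ to $\Pi$ preserves volume. By Liouville's formula, for each path $w$ the map $X_0\mapsto X_t$ has the Jacobian $e^{-bA_t}$ on the open set where $t<\tau$. The map is also one-to-one there. Thus for every function $g\ge0$

$$
\int dX_0\;1_{t<\tau}\;e^{-bA_t}g(X_t)\le\int g(X)\,dX .\tag{12}
$$

The force $F$ does not appear in (12).

We now return to $b=1$ and define, for real $u$,

$$
M_t=\int_0^{t\wedge\tau}\frac{\Gamma}{\sigma}\,\Pi\cdot dw,\qquad
Z_t(u)=\exp\Big(uM_t-\frac{u^2}4\,\Xi_{t\wedge\tau}\Big).\tag{13}
$$

The quadratic variation of $M$ is $\Xi/2\le\Sigma/2$. Hence $Z_t(u)$ is a martingale with mean 1. By Girsanov's theorem [21], weighting the paths with $Z_t(u)$ adds the drift $u\Gamma\Pi$ to $\Pi$. The weighted process is therefore the system (4) with $b=1-u$.

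Let $\mu>0$ and take $u=2+2\mu$, so that $b=-(1+2\mu)$. Suppose that $X_0$ is independent of the noise and has a density bounded by $\bar p$. Averaging (12) over $w$ gives

$$
\Big\langle1_{t<\tau}\,Z_t(2+2\mu)\,e^{(1+2\mu)A_t}g(X_t)\Big\rangle\le\bar p\int g(X)\,dX .\tag{14}
$$

To use (14) we need to eliminate $M_t$. With the conjugate exponents $q=(1+2\mu)/\mu$ and $p=(1+2\mu)/(1+\mu)$ we have, for $t<\tau$,

$$
e^{\mu A_t-\mu(1+\mu)\Xi_t}=\Big(Z_t(2+2\mu)\,e^{(1+2\mu)A_t}\Big)^{1/q}\,Z_t(-2\mu)^{1/p}.\tag{15}
$$

Indeed, on the right-hand side the coefficient of $M_t$ is $(2+2\mu)/q-2\mu/p=0$. The coefficient of $-\Xi_t$ is $(1+\mu)^2/q+\mu^2/p=\mu(1+\mu)$.

## 5 The number of e-folds

### An initial ensemble

Assume that the initial density is bounded by $\bar p$ and is supported in the region

$$
|\phi|\le r_0,\qquad H_1<H\le H_0,\qquad \nu_0\le\nu\le\nu_0+1 .
$$

Fix $y\ge1$ and let $J$ be the set of times $t<\tau$ with $y-1<A_t\le y$. Since $dA_t\geq D\Gamma_1dt$, these times do not exceed $T=y/(D\Gamma_1)$.

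Put $\rho^2=2D\Gamma_0\Delta/k$. From (5) and $dA_t\le D\Gamma_0dt$ we obtain

$$
\int_0^\tau1_{|\Pi|>\rho}\,dA_t\le\frac{D\Gamma_0\Delta}{k\rho^2}=\frac12 .
$$

If $t\in J$ and $|\Pi_t|\le\rho$, then $X_t$ lies in the set

$$
\mathcal K=\Big\{|\phi|\le r_0+\sqrt{T\Delta/k},\ \ |\Pi|\le\rho,\ \ H_1\le H\le H_0,\ \ 0\le\nu-\nu_0\le1+\frac y{3D}\Big\}.
$$

On the event $A_\tau>y$, which includes $\tau=\infty$, we have $\int_JdA_t=1$. Hence

$$
{\rm Prob}(A_\tau>y)\le2\Big\langle\int_J1_{\mathcal K}(X_t)\,dA_t\Big\rangle .\tag{16}
$$

For $t\in J$, eq. (7) shows that the left-hand side of (15) is at least $e^{\mu(y-1)-\mu(1+\mu)\Sigma}$. We insert (15) in (16) and apply Hölder's inequality to the joint integration over paths and $dA_t$. This yields

$$
{\rm Prob}(A_\tau>y)\le2e^{-\mu(y-1)+\mu(1+\mu)\Sigma}\;I_1^{1/q}I_2^{1/p},
$$

where

$$
I_1=\Big\langle\int_J1_{\mathcal K}(X_t)Z_t(2+2\mu)e^{(1+2\mu)A_t}dA_t\Big\rangle,\qquad
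I_2=\Big\langle\int_JZ_t(-2\mu)\,dA_t\Big\rangle .
$$

In $I_2$ we use $s=A_t$ as the integration variable. The time at which $A$ reaches $s$, cut off at $\tau$, is a stopping time bounded by $T$. Optional stopping then gives $I_2\le1$.

In $I_1$ we use $dA_t\le D\Gamma_0dt$ and (14). We obtain $I_1\le D\Gamma_0T\bar p\,|\mathcal K|\equiv\Omega(y)$, that is,

$$
\Omega(y)=\bar p\,\omega_D^2\,\frac{\Gamma_0\Delta}{\Gamma_1}\Big(\frac{2D\Gamma_0\Delta}{k}\Big)^{D/2}\Big(r_0+\sqrt{\frac{y\Delta}{Dk\Gamma_1}}\Big)^{D}\,y\Big(1+\frac y{3D}\Big),\tag{17}
$$

where $\omega_D$ is the volume of the unit ball in $\mathbb R^D$.

Define $\ell(y)=1+\max(0,\ln\Omega(y))$. Since $1/q\le\mu$, we arrive at

$$
{\rm Prob}(A_\tau>y)\le2\exp\big(-\mu(y-\Sigma-\ell(y))+\mu^2\Sigma\big).
$$

We choose $\mu=(y-\Sigma-\ell(y))/(2\Sigma)$ when this number is positive. Writing $s_+=\max(s,0)$, we have proved:

**Theorem 1.** *For every smooth $V$, every $D\geq1$, every $\gamma\ge0$ and all $y>0$,*

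$$
{\rm Prob}\big(3DN_\tau+D\gamma^2\tau>y\big)\le2\exp\Big(-\frac{(y-\Sigma-\ell(y))_+^2}{4\Sigma}\Big).\tag{18}
$$

The mean value follows by integration. With $n=D/2+2$, the ratio $\Omega(y)/y^n$ does not increase. So $\ell(y)\le\ell(\Sigma)+n(y-\Sigma)/\Sigma$ for $y\ge\Sigma$. If $\Sigma>n$, then (18) gives

$$
3D\langle N_\tau\rangle+D\gamma^2\langle\tau\rangle\le\Sigma+\frac{2\sqrt{\pi\Sigma}+\ell(\Sigma)}{1-n/\Sigma}.\tag{19}
$$

### A sharp initial condition

Let the initial state be a point $x_*$ with coordinates $\nu_*$ and $H_*$, where $0<H_*<H_0$. Fix $h\in(0,H_*)$ and let $H_1\le h$. Define

$$
\xi(t,x)=3D(\nu-\nu_*)+D\gamma^2t,\qquad
v(t,x)={\rm Prob}_x\big(A_\tau+\xi(t,x)>y+1\big).
$$

Choose a small open box $O=I\times U$ around $(0,x_*)$. We require that $|\xi|\le1$ on $O$, that $h<H<H_0$ on $\overline U$, and that $U$ has width at most 1 in $\nu$. The box does not depend on $y$ or $H_1$. We need three properties of $v$.

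First, $v$ is lower semicontinuous. For a fixed $w$, the inequality defining $v$ holds exactly when $A_s+\xi>y+1$ at some $s<\tau$. By continuity of the solutions of (8), this condition is open in $(t,x)$. Fatou's lemma gives the claim.

Second, $(\partial_t+\mathcal L)v=0$ in $O$ in the sense of distributions. Along a trajectory $d\xi=dA$, so by the Markov property $v(t+s,X_s)$ is a bounded martingale until the exit from $O$. Modify the coefficients away from $\overline O$ so that they and all their derivatives are bounded. Let $Q_s$ be the semigroup of the modified space-time process. The probability of leaving $O$ within time $s$ is $o(s)$, uniformly on compact subsets. Hence $Q_sv-v=o(s)$ on such subsets. For a test function $f$ supported in $O$, the quotient $(Q_s^\dagger f-f)/s$ converges in $L^1$ to $(\partial_t+\mathcal L)^\dagger f$. Therefore $\int v\,(\partial_t+\mathcal L)^\dagger f=0$.

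Third, $v(0,x_*)\le C\int_Ov$, with $C$ depending only on $O$ and on the operator in $O$. The solutions of $(\partial_t+\mathcal L)u=0$ form a closed subspace of $L^1(O)$. By Hörmander's theorem they have smooth representatives. The closed graph theorem bounds the supremum of the representative near $(0,x_*)$ by $C\|u\|_{L^1(O)}$. Lower semicontinuity passes this bound to the value $v(0,x_*)$.

On $O$ we have $v(t,x)\le{\rm Prob}_x(A_\tau>y)$. We apply Theorem 1 to the uniform distribution on $U$ and obtain:

**Theorem 2.** *For every smooth $V$ and every initial state $x_*$ as above there is a constant $C$, independent of $y$ and of $H_1\le h$, such that*

$$
{\rm Prob}_{x_*}(A_\tau>y+1)\le C\exp\Big(-\frac{(y-\Sigma-\ell(y))_+^2}{4\Sigma}\Big).\tag{20}
$$

*Here $\ell$ is computed for the uniform distribution on $U$. The potential enters only through $C$, and only through its values near the initial field.*

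In particular, $\tau$, $N_\tau$ and the volume factor $e^{3N_\tau}$ have finite moments of all orders. This contrasts with the standard slow-roll theory, where the tail of $N$ is exponential even in the presence of a wall [22].

### Large time

Regard $\Sigma$ as a function of $H_1$ and choose levels $h_j$ with $\Sigma(h_j)=j$. By (7), $1/h_j=O(j^{1/2})$. So $\ell=O(\ln j)$ at $y=(1+\varepsilon)j$, and the right-hand side of (20) is summable in $j$ for each $\varepsilon>0$.

We apply the Borel-Cantelli lemma and use the monotonicity of $A$ and $H$. With probability one, either $H$ reaches zero in finite time, or $H_t\to0$ and $A_t\le(1+o(1))\Sigma(H_t)$. In the second case (7) and $\dot N=H$ give

$$
N_t\le(1+o(1))\Big(\frac{3\pi t^2}{4DG}\Big)^{1/3}\ \ (\gamma=0),\qquad
H_t\le(1+o(1))\Big(\frac{\pi\gamma^2}{18DGt}\Big)^{1/4}\ \ (\gamma>0).\tag{21}
$$

Thus no potential, not even one with a false vacuum, sustains de Sitter expansion in the system (2).

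### Optimality of the constants

Let $\gamma=0$, let $V$ be bounded below and let $H(0)=H_0$. Theorem 2, applied with a slightly larger $H_0$, shows that $\tau<\infty$. For $\mathcal E=\frac12|\Pi|^2+V$ the Ito formula reads

$$
d\mathcal E=\theta\,dA+\frac{3H}{k}\,dH+\sigma\Pi\cdot dw .
$$

The quadratic variation of the last term up to $\tau$ is $\int_{H_1}^{H_0}\sigma^2dH/k$, which is not random. Its integral up to $\tau$ is therefore exactly Gaussian. We integrate and use $\theta\le\theta(H_0)$ and $\mathcal E_\tau\ge\inf V$. With $x=H_1^2/H_0^2$ and a standard normal variable $\zeta$, the result is

$$
A_\tau\ge x\Sigma-\frac{\mathcal E(0)-\inf V}{\theta(H_0)}+\zeta\,\sqrt{\tfrac23x(1+x+x^2)\Sigma}\,.\tag{22}
$$

Start the field at rest at a global minimum of $V$. As $x\to1$, the ratios of the mean and variance in (22) to $\Sigma$ tend to 1 and 2. At any fixed $x$ we can make $\Sigma$ large by taking $GH_0^2$ small. Hence neither the coefficient of $\Sigma$ in the centre of the bound nor the factor 4 in its exponent can be lowered in general.

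## 6 Stationary probability distribution of the inflaton

Since $H$ falls below every positive level, the system (2) has no stationary state with $H>0$ unless it is supplied with new universes. We therefore consider an ensemble in which each universe reaching $H_1$ is replaced by a new one in the initial state $x_*$. Its stationary distribution $P$ is defined by

$$
\int f\,dP=\frac1{\langle\tau\rangle}\Big\langle\int_0^\tau f(X_t)\,dt\Big\rangle .\tag{23}
$$

By the Ito formula it solves, for $H>H_1$, the stationary Fokker-Planck equation with a source,

$$
\mathcal L^\dagger P=-\langle\tau\rangle^{-1}\delta_{x_*}.\tag{24}
$$

In the standard slow-roll theory, written in e-fold time, the normalization of the corresponding solution is $\langle N\rangle$. Its divergence is the infinite inflation of [4,5].

Here $\tau\le A_\tau/(D\Gamma_1)$, so $\langle\tau\rangle$ is finite by Theorem 2. By (5), an excursion $|\phi_t-\phi_0|>r$ requires $A_\tau>D\Gamma_1kr^2/\Delta$. The Schwarz inequality and (20) then give:

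**Theorem 3.** *For every smooth $V$, every $D$, every $\gamma\ge0$ and every initial state with $H(0)>H_1$, the measure $P$ is a probability distribution. There are constants $C,c>0$ such that $P(|\phi|>r)\le Ce^{-cr^4}$.*

### The limit of large entropy

We now calculate $P$ in the limit $G\to0$, keeping $V$, $\gamma$, $H_1$ and the initial state fixed, with $H(0)=H_0$. In this limit the horizon entropy is large and the dark energy dominates the expansion. We assume $\gamma>0$ and

$$
V\ge0,\qquad\phi\cdot\nabla V\ge\alpha V-C(1+|\phi|)\quad\text{for some }\alpha>0 .\tag{25}
$$

Put $m^2=\frac32\gamma^2H$, $m_1^2=\frac32\gamma^2H_1$ and

$$
\mathcal E=\tfrac12|\Pi|^2+V+\tfrac12m^2|\phi|^2 .
$$

Below, $C$, $\delta$ and $\epsilon$ denote positive constants independent of $G$. The argument is an averaging over the fast variables $(\phi,\Pi)$. It uses a Lyapunov function of the type introduced for Langevin equations in, for example, [23].

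*A moment bound.* From (9) and (25),

$$
\mathcal L\mathcal E=-\Gamma|\Pi|^2+\tfrac D2\sigma^2-\tfrac34\gamma^2k|\phi|^2|\Pi|^2,
$$

$$
\mathcal L(\phi\cdot\Pi)=|\Pi|^2-\Gamma\phi\cdot\Pi-\phi\cdot\nabla V-m^2|\phi|^2
\le\Big(1+\frac{\Gamma_0^2}{m_1^2}\Big)|\Pi|^2-\alpha V-\tfrac12m^2|\phi|^2+C .
$$

The noise amplitude $\sigma$ is bounded because $\nu$ increases. For small $\epsilon$, the function $\Lambda=1+\mathcal E+\epsilon\,\phi\cdot\Pi$ lies between $\frac12(1+\mathcal E)$ and $2(1+\mathcal E)$. It satisfies $\mathcal L\Lambda\le-\delta\Lambda+C$ and $|\nabla_\Pi\Lambda|^2\le C\Lambda$. Consequently $\mathcal L\Lambda^2\le-\delta\Lambda^2+C$. The Ito formula, with localization and Fatou's lemma, gives

$$
\Big\langle\int_0^\tau\Lambda^2dt\Big\rangle\le C\,(1+\langle\tau\rangle).\tag{26}
$$

Since $\int_0^\tau|\Pi|^2dt=\Delta/k$, eq. (26) forces $\langle\tau\rangle\to\infty$ as $G\to0$. It then shows that $\int\Lambda^2dP$ stays bounded. Hence the distributions of $(\phi,\Pi,H)$ are tight and $|\Pi|^2$ is uniformly integrable. Let $P_*$ be the weak limit along some sequence $G\to0$.

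*The equation at fixed $H$.* Let $f(\phi,\Pi)$ be a test function of compact support and let $\psi(H)$ be smooth. Then

$$
\mathcal L(f\psi)=\psi\,\mathcal L_Hf+\tfrac12\gamma^2e^{-3\nu}\psi\,\triangle_\Pi f-k|\Pi|^2f\psi',
$$

$$
\mathcal L_H=\Pi\cdot\nabla_\phi+(F-\Gamma\Pi)\cdot\nabla_\Pi+\Gamma\theta\,\triangle_\Pi .
$$

The expectation of $\int_0^\tau\mathcal L(f\psi)dt$ is bounded by $2\sup|f\psi|$. Also $\int_0^\tau e^{-3\nu}dt\le e^{-3\nu(0)}/(3H_1)$. Dividing by $\langle\tau\rangle$ and letting $G\to0$, we get $\int\psi\,\mathcal L_Hf\,dP_*=0$. Using a countable dense family of test functions, we conclude that for $P_*$-almost every $H$ the conditional distribution $\varrho$ of $(\phi,\Pi)$ satisfies $\mathcal L_H^\dagger\varrho=0$.

*Uniqueness.* By Hörmander's theorem, $\varrho=ue^{-\mathcal E/\theta}$ with a smooth $u\ge0$. The function $u$ satisfies $\tilde{\mathcal L}u=0$, where

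$$
\tilde{\mathcal L}=-\Pi\cdot\nabla_\phi-(F+\Gamma\Pi)\cdot\nabla_\Pi+\Gamma\theta\,\triangle_\Pi
$$

is the adjoint of $\mathcal L_H$ with respect to the weight $e^{-\mathcal E/\theta}$. Hence

$$
\tilde{\mathcal L}\,\frac u{1+u}=-2\Gamma\theta\,\frac{|\nabla_\Pi u|^2}{(1+u)^3}.
$$

Multiply by $\chi(\mathcal E/R)e^{-\mathcal E/\theta}$, where $\chi\ge0$ is a smooth cutoff equal to 1 on $[0,1]$, and integrate by parts. We have $|\mathcal L_H\chi(\mathcal E/R)|\le C(1+|\Pi|^2)/R$ for $R\ge1$. The left-hand side therefore tends to zero as $R\to\infty$, and $\nabla_\Pi u=0$. The equation for $u$ reduces to $\Pi\cdot\nabla_\phi u=0$, so $u$ is constant. In particular, the conditional mean of $|\Pi|^2$ is $D\theta$.

*The distribution of $H$.* The equation $dH=-k|\Pi|^2dt$ gives the exact identity

$$
k\langle\tau\rangle\int|\Pi|^2\psi(H)\,dP=\int_{H_1}^{H_0}\psi\,dH .
$$

By uniform integrability, the integral on the left tends to $D\int\theta\psi\,dP_*$. Taking $\psi=1$ shows that $k\langle\tau\rangle$ has a finite positive limit. General $\psi$ then shows that $H$ has a density proportional to $1/\theta$. Normalization gives $Dk\langle\tau\rangle\to\int dH/\theta$. Thus $P_*$ does not depend on the sequence chosen. Moreover,

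$$
k\langle A_\tau\rangle=Dk\langle\tau\rangle\int\Gamma\,dP\;\to\;\int_{H_1}^{H_0}\frac{\Gamma}{\theta}\,dH=k\Sigma .
$$

We have proved:

**Theorem 4.** *Let $\gamma>0$ and let $V$ satisfy (25). As $G\to0$, the stationary distribution of $(\phi,\Pi,H)$ converges weakly to*

$$
P_*=\frac{1}{\mathcal Z\,\theta(H)\,z(H)}\exp\Big(-\frac{8\pi^2(3H+\gamma^2)}{9H^5}\Big(\tfrac12|\Pi|^2+V(\phi)+\tfrac34\gamma^2H|\phi|^2\Big)\Big)\tag{27}
$$

*on $H_1<H<H_0$, where $z(H)=\int e^{-\mathcal E/\theta}d\phi\,d\Pi$ and $\mathcal Z=\int_{H_1}^{H_0}dH/\theta$. In the same limit $\langle A_\tau\rangle/\Sigma\to1$.*

The last statement shows that the constant $\Sigma$ is also optimal in the presence of friction.

### Examples

After the addition of a constant where necessary, condition (25) holds for the following potentials considered in [7].

- For $g\phi^n$ with even $n$ and for the double well, $\phi V'-V$ is bounded below.
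- For $ge^{\lambda\phi}$ we have $\phi V'-V=g(\lambda\phi-1)e^{\lambda\phi}\ge-g$.
- For $(L+\phi^2)/(K+\phi^2)$ with $K>0$, both $V$ and $\phi V'$ are bounded.
- For $g(1-\cos\phi)$, $V$ is bounded and $|\phi V'|\le g|\phi|$.

In particular, (27) is normalizable for the flat potential with $L>K$ and for the exponential potential with a cosmological constant. These are the two cases in which the criterion of [7] fails. No rotational symmetry is needed when $D>1$.

Setting $\gamma=0$ in the exponent of (27) gives the Starobinsky-Yokoyama weight $\exp(-8\pi^2V/(3H^4))$ [3], which is not integrable on a plateau. The environment makes (27) integrable through the term $\frac32\gamma^2H\phi$ in (2). This term is dropped in the slow-roll equation (10).

## 7 Summary and conclusions

The conclusion of [7], that infinite inflation can be removed without a wall in field space, holds in the unapproximated system for every smooth potential and every number of fields. The mechanism differs from the one proposed there. The environmental noise is redshifted away, and for the potentials of sec. 3 it cannot confine the field. The quantum noise, however, keeps the kinetic energy positive, and the kinetic energy lowers $H$. The number of e-folds spent above $H_1$ is then at most $\Sigma/(3D)$, up to fluctuations with a Gaussian tail and a logarithmic correction. This holds even without an environment. Friction increases $\Sigma$, but it also generates an effective mass, which leads to the explicit distribution (27).

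The scope of these results should be kept in mind. They concern the model (2), in which a dark energy of unrestricted sign pays for the noise and $H$ never increases. The white-noise amplitudes are taken as part of the definition of that model. In the standard formalism $H$ fluctuates together with $V(\phi)$, and the divergences found in [4,5,6] are not contradicted. Our bounds apply above any positive Hubble rate. They leave open an unending expansion with $H\to0$, whose speed is limited by (21). Finally, the explicit form (27) is established only in the limit of large entropy, while Theorems 1-3 hold for every $G$.

## References

[1] A. A. Starobinsky, Lect. Notes Phys. **246**, 107 (1986).

[2] A. Vilenkin, Phys. Rev. D **27**, 2848 (1983).

[3] A. A. Starobinsky and J. Yokoyama, Phys. Rev. D **50**, 6357 (1994).

[4] H. Assadullahi, H. Firouzjahi, M. Noorbala, V. Vennin and D. Wands, JCAP 06 (2016) 043, arXiv:1604.04502.

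[5] V. Vennin, H. Assadullahi, H. Firouzjahi, M. Noorbala and D. Wands, Phys. Rev. Lett. **118**, 031301 (2017), arXiv:1604.06017.

[6] T. Takahashi and K. Tokeshi, *Multifield stochastic inflation: Relevance of number of fields in statistical moments*, arXiv:2605.10656.

[7] Z. Haba, *Stabilization of Starobinsky-Vilenkin stochastic inflation by an environmental noise*, arXiv:1802.00841.

[8] A. Berera, Phys. Rev. D **54**, 2519 (1996).

[9] T. Josset, A. Perez and D. Sudarsky, Phys. Rev. Lett. **118**, 021102 (2017).

[10] Z. Haba, *Stochastic inflation with quantum and thermal noise*, arXiv:1802.09577.

[11] Z. Haba, *Slow-roll versus stochastic slow-roll inflation*, arXiv:1905.06612.

[12] Z. Haba, *Stochastic inflaton wave equation from an expanding environment*, arXiv:2001.07268.

[13] N. Arkani-Hamed, S. Dubovsky, A. Nicolis, E. Trincherini and G. Villadoro, JHEP 05 (2007) 055, arXiv:0704.1814.

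[14] S. Dubovsky, L. Senatore and G. Villadoro, JHEP 04 (2009) 118, arXiv:0812.2246.

[15] G. Dvali, C. Gomez and S. Zell, JCAP 06 (2017) 028, arXiv:1701.08776.

[16] T. Markkanen, Eur. Phys. J. C **78**, 97 (2018).

[17] R. Saitou, *Stochastic approach to de Sitter instability and eternal inflation*, arXiv:1905.03543.

[18] U. Seifert, Rep. Prog. Phys. **75**, 126001 (2012).

[19] A. Dechant and S. Sasa, Phys. Rev. E **97**, 062101 (2018).

[20] L. Hörmander, Acta Math. **119**, 147 (1967).

[21] N. Ikeda and S. Watanabe, *Stochastic Differential Equations and Diffusion Processes*, North-Holland, 1981.

[22] J. M. Ezquiaga, J. García-Bellido and V. Vennin, JCAP 03 (2020) 029.

[23] J. C. Mattingly, A. M. Stuart and D. J. Higham, Stoch. Proc. Appl. **101**, 185 (2002).
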